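\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Op}{\operatorname{Op}_n}

\begin{document}

\title{Small eigenvalues of Hardy kernel matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{15A18, 15B05, 47B35, 42C05}
\keywords{Hardy kernel matrices, Hilbert matrix, Hilbert $L$-matrix, small eigenvalues, Dirichlet polynomials}

\begin{abstract}
We study the matrices $(\mathcal K(i,j))_{i,j=1}^n$ for large $n$, where $\mathcal K$ is a positive definite kernel, homogeneous of degree $-1$, with Mellin symbol $\varphi$. First, if $\varphi$ decays like a power, we find one asymptotic formula for the whole spectrum and prove an Airy law at its lower end. Second, if $\varphi$ decays exponentially, we determine the small eigenvalues with exact constants. This frees the Szeg\H{o}--Widom--Wilf formula for the Hilbert matrix from the Hankel structure. Third, we locate a transition between the two regimes at the decay $\exp(-\beta_0|t|^{1/2})$, where an anomalous power of $n$ appears.
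\end{abstract}

\maketitle

\section{Introduction}

The Hilbert matrix and the Hilbert $L$-matrix,
\[
 H_n=\left(\frac1{i+j}\right)_{i,j=1}^n \quad\mbox{ and }\quad L_n=\left(\frac1{\max(i,j)}\right)_{i,j=1}^n,
\]
are the best known \emph{Hardy kernel matrices} $(\mathcal K(i,j))_{i,j=1}^n$, where $\mathcal K$ is symmetric and homogeneous of degree $-1$. These matrices are the finite sections of the forms studied in \cite[Chap.~IX]{hlp}. We parametrize them by writing
\[
 K_n(\varphi):=\left(\frac{\check\varphi(\log(i/j))}{\sqrt{ij}}\right)_{i,j=1}^n,\qquad
 \check\varphi(u):=\frac1{2\pi}\int_\R\varphi(t)e^{\ii tu}\,\dd t .
\]
Equivalently,
\begin{equation}\label{eq:form}
 \langle K_n(\varphi)a,a\rangle=\frac1{2\pi}\int_\R|A(t)|^2\varphi(t)\,\dd t,\qquad A(t):=\sum_{j=1}^na_j\,j^{-1/2-\ii t}.
\end{equation}
By a \emph{symbol} we mean an even, continuous, strictly positive, and integrable function $\varphi$. The symbols of $H_n$ and $L_n$ are $\pi/\cosh\pi t$ and $(t^2+1/4)^{-1}$. We denote the eigenvalues of $K_n(\varphi)$ by $0<\mu_{1,n}\le\dots\le\mu_{n,n}$.

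The upper part of the spectrum is covered by general theorems. Extending his work with de~Bruijn~\cite{dbw}, Wilf showed for a large class of kernels that $\mu_{n,n}$ approaches its limit at the rate $1/\log^2n$, with an explicit coefficient~\cite[Sec.~2.6]{wilf}. Extending Widom's result for $H_n$~\cite{wid}, Pushnitski~\cite{pus} proved that
\begin{equation}\label{eq:pus}
 \lim_{n\to\infty}\frac{\#\{j\mid\mu_{j,n}>\lambda\}}{\log n}=\frac1{2\pi}\,|\{t\mid\varphi(t)>\lambda\}|
\end{equation}
for each fixed $\lambda>0$ such that $\{\varphi=\lambda\}$ has measure zero.

These theorems describe only $O(\log n)$ of the $n$ eigenvalues. At the lower end, the two examples behave very differently. For $H_n$, the method of Szeg\H{o}~\cite{sze} and Widom and Wilf~\cite{ww} gives
\begin{equation}\label{eq:ww}
 \mu_{1,n}\sim2^{15/4}\pi^{3/2}\sqrt n\,(1+\sqrt2)^{-4n-2},
\end{equation}
see~\cite{kal}. For $L_n$, \v Stampach~\cite{sta} used a theorem of M\'at\'e, Nevai, and Totik~\cite{mnt} to prove
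\begin{equation}\label{eq:sta}
 \mu_{j,n}=\frac1{4n^2}\left[1+\mathfrak a_jn^{-2/3}+o(n^{-2/3})\right],
\end{equation}
where $-\mathfrak a_1>-\mathfrak a_2>\dots$ are the zeros of the Airy function $\mathrm{Ai}$. Both proofs go through orthogonal polynomials, which are available because $H_n$ is a Hankel matrix and $L_n^{-1}$ is tridiagonal. Such structure is exceptional. For instance, the Hardy kernels with a tridiagonal inverse form, up to a factor, a one-parameter family~\cite{bpp}. The substitutes suggested by~\eqref{eq:form}, orthogonal Dirichlet polynomials, have been computed by Lubinsky for special weights~\cite{lub1,lub2}. For general $\varphi$, the theory of kernel interpolation provides lower bounds on $\mu_{1,n}$~\cite{nw,sch}, but we know of no asymptotic formula.

Here we develop a general theory for the lower part of the spectrum. It assumes no algebraic structure, and its formulas for small eigenvalues involve only the behavior of $\varphi$ at infinity.

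We start with power decay. For $s>1$, put
\[
 \sigma_s(\vartheta):=\sum_{k\in\Z}|\vartheta+2\pi k|^{-s},\qquad c_s:=\sigma_s(\pi)=\frac{2(1-2^{-s})\zeta(s)}{\pi^s},
\]
and let $\tau:(0,1]\to(0,c_s^{-1/s}]$ be the increasing bijection defined by
\[
 u=\frac1\pi\int_0^\pi\min\left(1,\tau(u)\,\sigma_s(\vartheta)^{1/s}\right)\dd\vartheta .
\]

\begin{thm}\label{thm:all}
Let $\varphi$ be a symbol, non-increasing on $[0,\infty)$, with $\varphi(t)\sim t^{-s}$ as $t\to\infty$, where $s>1$. Then
\[
 \mu_{n-k+1,n}=(1+o(1))\,\varphi\big(n\,\tau(k/n)\big),\quad k\to\infty,
\]
uniformly in $n\geq k$.
\end{thm}

\begin{thm}\label{thm:airy}
Let $\varphi$ be a symbol with $\varphi(t)=t^{-s}(1+o(t^{-2/3}))$ as $t\to\infty$, where $s>1$. Then, for each fixed $j\in\N$,
\[
 \mu_{j,n}=\frac{c_s}{n^s}\left[1+s\left(\frac{(s+1)c_{s+2}}{2c_s}\right)^{1/3}\mathfrak a_j\,n^{-2/3}+o(n^{-2/3})\right],\quad n\to\infty.
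\]
\end{thm}

For exponential decay with rate $\beta>0$, put $\theta:=\pi/\beta$ and
\begin{gather*}
 \ell(u):=\log\frac{1+u^\theta}{|1-u^\theta|},\qquad G(x):=\int_0^1\ell(y/x)\,\dd y,\\
 \rho:=\max_{0<x\le1}e^{G(x)},\qquad z_*:=\frac{\rho-1}{\rho+1},\qquad b:=\frac4\theta\left(\rho-\frac1\rho\right),\\
 v(\omega):=\int_0^1\frac{2\theta\omega x^\theta}{\omega^2+x^{2\theta}}\,\dd x,\qquad
 \varkappa(z):=\exp\left(\frac{2z}\pi\int_0^\infty\frac{\log v(\omega)}{z^2+\omega^2}\,\dd\omega\right).
\end{gather*}

\begin{thm}\label{thm:exp}
Let $\varphi(t)=W(t)e^{-\beta|t|}$ be a symbol, where $W$ is regularly varying with index $\gamma\in\R$, i.e., $W(xt)/W(t)\to x^\gamma$ as $t\to\infty$ for all $x>0$. Then, for each fixed $j\in\N$,
\[
 \mu_{j,n}\sim\frac{\sqrt{2\pi}}{(j-1)!}\,\varkappa(z_*)^\gamma\,W(n)\,\frac{(bn)^{j-1/2}}{\rho^{2n+1}},\quad n\to\infty.
\]
Moreover, $\det K_n(\varphi)/\det K_{n-1}(\varphi)\sim\varkappa(1)^\gamma\,W(n)\,e^{-2nG(1)}$.
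\end{thm}

The last theorem covers the rates of decay in between.

\begin{thm}\label{thm:trans}
Let $\varphi$ be a symbol with $\varphi(t)\sim c\,t^\gamma\exp(-\beta_0t^\alpha)$ as $t\to\infty$, where $c,\beta_0>0$, $\gamma\in\R$, and $0<\alpha<1$. If $\alpha<1/2$, then $\mu_{1,n}\sim2\varphi(\pi n)$. If $\alpha\geq1/2$, then
\[
 \log\frac{\mu_{1,n}}{\varphi(\pi n)}=(1-\alpha)\,\alpha^2\beta_0^2\,\pi^{2\alpha-2}\,n^{2\alpha-1}\log n+O(n^{2\alpha-1}).
\]
In particular, $\mu_{1,n}\asymp n^{\beta_0^2/(8\pi)}\varphi(\pi n)$ for $\alpha=1/2$.
\end{thm}

Theorem~\ref{thm:all} agrees with~\eqref{eq:pus} for $k\asymp\log n$ and remains valid down to the smallest eigenvalue. Theorem~\ref{thm:airy} reduces to~\eqref{eq:sta} for $L_n$ and shows that the Airy law is universal. For example, the kernel $(2+|\log(x/y)|)/\max(x,y)$ has the symbol $(t^2+1/4)^{-2}$, and so
\[
 48n^4\mu_{j,n}=1+2^{4/3}\mathfrak a_jn^{-2/3}+o(n^{-2/3}).
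\]

In Theorem~\ref{thm:exp}, the Hilbert matrix has $W\to2\pi$, $\rho=(1+\sqrt2)^2$, and $b=16\sqrt2$, which gives~\eqref{eq:ww}. The classical kernel $\log(x/y)/(x-y)$ of \cite[Thm.~342]{hlp} has the symbol $\pi^2/\cosh^2\pi t$. In this case $W\to4\pi^2$, the number $z_*$ solves $z\operatorname{artanh}z=1$, and $\rho\approx11.016$.

Theorem~\ref{thm:trans} shows where the two behaviors part. The last of the frequencies $\log j$ in~\eqref{eq:form} are about $1/n$ apart. Equally spaced frequencies give a Toeplitz form with a periodized symbol, cf.~\cite[Sec.~5.4]{bax}, which suggests that $\mu_{1,n}\sim\sum_{k\in\Z}\varphi((2k+1)\pi n)$. This guess is correct for power decay and for $\alpha<1/2$. It fails for $1/2\le\alpha\le1$.

We do not determine the multiplicative constant for $1/2\le\alpha<1$. Nor do we treat symbols that decay faster than exponentially, or the shift parameter $\nu$ of~\cite{sta}.

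Section~\ref{sec:models} introduces two model matrices. Theorems~\ref{thm:all}--\ref{thm:trans} are then proved in Sections~\ref{sec:density}--\ref{sec:trans}, in this order. One computation is deferred to the Appendix. Throughout, $C$ denotes constants independent of $n$.

\section{Two model matrices}\label{sec:models}

\subsection{A locally Toeplitz model}

Fix $s>1$ and $0<\eps<1$. Let $\psi$ be a smooth even function with $\psi(t)=|t|^{-s}$ for $|t|\geq\eps$ and $\eps^{-s}\le\psi(t)\le|t|^{-s}$ for $|t|\le\eps$. Put $T_n:=K_n(\psi(\cdot/n))$.

If a symbol satisfies $\varphi(t)\sim t^{-s}$, then for some $\delta_n\to0$,
\begin{equation}\label{eq:compare}
\begin{aligned}
 n^s\varphi(t)&\geq(1-\delta_n)\,\psi(t/n)&&\mbox{for all }t,\\
 n^s\varphi(t)&\le(1+\delta_n)\,\psi(t/n)&&\mbox{for }|t|\geq\eps n .
\end{aligned}
\end{equation}
Indeed, $\varphi(t)\geq C^{-1}(1+|t|)^{-s}$ gives $n^s\varphi(t)\geq\max\psi$ for $|t|\le\eps'n$, if $\eps'$ is small and $n$ is large. For the other $t$, we use the asymptotics of $\varphi$. Under the assumption of Theorem~\ref{thm:airy}, we can take $\delta_n=o(n^{-2/3})$.

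For a function $f(x,\vartheta)=\sum_{d\in\Z}f_d(x)e^{\ii d\vartheta}$, we write
\[
 \Op(f):=\left(f_{i-j}\!\left(\frac{i+j}{2n}\right)\right)_{i,j=1}^n.
\]
The function relevant to $T_n$ is
\[
 p(x,\vartheta):=\sum_{k\in\Z}\psi\big(x(\vartheta+2\pi k)\big),\qquad p_d(x)=\frac1x\,\check\psi\!\left(\frac dx\right),\qquad x>0 .
\]
Away from the origin, $\check\psi$ is smooth and all its derivatives decay rapidly. Hence, for $d\ne0$, the function $p_d$ extended by zero to $x\le0$ is smooth. On $x\le2$, each of its derivatives decays rapidly in $d$. We also put $\kappa:=\sigma_s''(\pi)/2=s(s+1)c_{s+2}/2$.

\begin{prop}\label{prop:T}
\emph{(i)} $\|T_n-\Op(p)\|=O(n^{-2})$.

\emph{(ii)} The empirical eigenvalue distribution of $T_n$ converges weakly to the distribution of $p$ under the uniform probability measure on $(0,1)\times(0,2\pi)$.

\emph{(iii)} If $\eps$ is small enough, then for all unit vectors $a\in\C^n$, with $a_0=a_{n+1}=0$,
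\[
 \langle T_na,a\rangle\geq c_s+\kappa\sum_{j=0}^n|a_j+a_{j+1}|^2+\frac{sc_s}n\sum_{j=1}^n(n-j)|a_j|^2-\frac Cn .
\]
\end{prop}

\begin{proof}
(i) The entries of $T_n$ are $n(ij)^{-1/2}\check\psi(n\log(i/j))$, so the diagonals coincide. For $i\ne j$, put $m=(i+j)/2$, $d=i-j$, and $u=n|d|/m$. Then $n|\log(i/j)|\geq u\geq|d|$. If $u\le n$, we have
\[
 n|\log(i/j)|=u\left(1+O(u^2/n^2)\right),\qquad\sqrt{ij}=m\left(1+O(u^2/n^2)\right).
\]
If $u>n$, both entries are $O(nu^{-5})$. In either case, the rapid decay of $\check\psi$ and $\check\psi'$ shows that the entries differ by $O(n^{-2}d^{-2})$. Summing over $d$ gives the claim.

(ii) The theorem of Kac, Murdock, and Szeg\H{o}~\cite{kms} says that the eigenvalues of $\Op(f)$ are asymptotically distributed as $f$, provided that $f$ is real, the $f_d$ are continuous on $[0,1]$, and $\sum_d\max|f_d|<\infty$. It applies to $p$ after $p_0$ is modified on $[0,\delta]$. The modification has rank at most $\delta n$, and $\delta>0$ is arbitrary.

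(iii) We use the Lax--Nirenberg inequality~\cite{ln}: if $f\geq0$ is smooth on $\R\times(\R/2\pi\Z)$ and compactly supported, then $\Op(f)\geq-C/n$. Its standard proof by Gaussian averaging is short. With $\chi(y)=(\pi n)^{-1/4}e^{-y^2/2n}$, the matrix with entries
\[
 \int_\R\chi(i-y)\chi(j-y)f_d(y/n)\,\dd y=e^{-d^2/4n}\int_\R\chi(m-y)^2f_d(y/n)\,\dd y
\]
is non-negative, and these entries equal $f_d(m/n)+O(n^{-1}(1+d^2)^{-1})$.

Let
\[
 J(x,\vartheta):=\big(1+s(1-x)\big)\big(c_s+\kappa(2+2\cos\vartheta)\big).
\]
We claim that $p\geq J$ for $0<x\le2$. If $|x(\vartheta+2\pi k)|\le\eps$ for some $k$, then $p\geq\eps^{-s}\geq J$ for small $\eps$. Otherwise $p=x^{-s}\sigma_s(\vartheta)$. In this case we use $x^{-s}\geq1+s(1-x)$ and
\[
 \sigma_s(\pi+\eta)\geq c_s+\kappa\eta^2\geq c_s+\kappa(2-2\cos\eta),\qquad|\eta|<\pi,
\]
which holds because the Taylor coefficients of $\sigma_s$ at $\pi$ are non-negative.

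Since $p_0(x)\to\infty$ as $x\to0+$, we can decrease $p_0$ near $0$ and extend it smoothly to $x\le0$ in such a way that $p\geq J$ on $[-1,2]$. We multiply $p-J$ by a cutoff supported in $[-1,2]$ and equal to $1$ on $[0,1]$. The Lax--Nirenberg inequality and (i) then give $T_n\geq\Op(J)-C/n$. Finally,
\[
 \langle\Op(J)a,a\rangle=c_s\sum_{j=1}^n\Big(1+s\frac{n-j}n\Big)|a_j|^2+\kappa\sum_{j=0}^n\Big(1+s\frac{n-j-1/2}n\Big)|a_j+a_{j+1}|^2 .\qedhere
\]
\end{proof}

\subsection{A Cauchy model}

Let $\beta>0$, $\theta=\pi/\beta$, and $\varphi_0(t):=\beta/\cosh\beta t$, so that $\check\varphi_0(u)=1/(2\cosh(\theta u/2))$. The entries of $K_n(\varphi_0)$ are $(ij)^{(\theta-1)/2}/(i^\theta+j^\theta)$. As in the classical theory of M\"untz systems, we regard it as a Gram matrix of Cauchy kernels.

We work in $L^2=L^2(\ii\R,\dd\omega/2\pi)$, where $z=\ii\omega$. It contains the Hardy space $H^2$ of the right half-plane, whose reproducing kernel at $w$ is $1/(z+\bar w)$. The unitary group $F(z)\mapsto e^{\theta u/2}F(e^{\theta u}z)$ equals $e^{\ii u\cD}$, where $\cD=-\ii\theta(\omega\partial_\omega+1/2)$. Put
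\begin{gather*}
 z_j:=(j/n)^\theta,\qquad B(z):=\prod_{j=1}^n\frac{z+z_j}{z-z_j},\qquad\cR_n:=\operatorname{span}\left\{\frac1{z+z_j}\right\}_{j=1}^n\subset H^2,\\
 \Pi_j:=\prod_{k\le n,\;k\neq j}e^{\ell(k/j)},\qquad w_j:=4jz_j\Pi_j^2 .
\end{gather*}
Note that $|B|=1$ on $\ii\R$.

\begin{lem}\label{lem:rep}
The formula $Bg=\sum_ja_j\sqrt{z_j/j}\,(z-z_j)^{-1}$ defines a linear bijection between $a\in\C^n$ and $g\in\cR_n$. For every symbol $\varphi$,
\[
 |a_j|^2=w_j|g(z_j)|^2\quad\mbox{ and }\quad\langle K_n(\varphi)a,a\rangle=\big\|(\varphi/\varphi_0)^{1/2}(\cD)\,Bg\big\|^2 .
\]
\end{lem}

\begin{proof}
The bijection and the first identity follow from partial fractions. Let $e(z)=1/(z-1)$. Then $\langle e^{\ii u\cD}e,e\rangle=\check\varphi_0(u)$, so the spectral measure of $\cD$ at $e$ is $\varphi_0(t)\,\dd t/2\pi$. Moreover, $(n/j)^{\ii\cD}e=\sqrt{z_j}/(z-z_j)$, and hence $Bg=n^{\ii\cD}A(\cD)e$. Now apply~\eqref{eq:form}.
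\end{proof}

The weights $w_j$ are described by the next lemma, which is proved in the Appendix.

\begin{lem}\label{lem:w}
For fixed $\beta$ and $n\to\infty$, we have
\[
 Z_n:=\sum_{k=1}^nw_k\sim\frac{z_*\,\rho^{2n+1}}{\beta\sqrt{2\pi bn}}\quad\mbox{ and }\quad w_n\sim\frac{e^{2nG(1)}}\beta .
\]
Under the probabilities $w_k/Z_n$, all moments of $\xi_k:=\sqrt{bn}\,(z_k-z_*)/(2z_*)$ tend to those of the standard Gaussian law. For each $\delta>0$, the probability of $|z_k-z_*|>\delta$ is exponentially small in $n$.
\end{lem}

\section{Spectral density}\label{sec:density}

The low frequencies in~\eqref{eq:form} carry a weight of order $1$, so they are not a small perturbation on the scale $n^{-s}$. We remove them exactly, after replacing the integral by a sum. Let $\varphi$ be as in Theorem~\ref{thm:all}. For $1\le M<n$ and $r\geq1$, put
\[
 P:=\log\frac nM+r,\qquad t_m:=\frac{2\pi m}P,\qquad S(\phi):=\frac1P\sum_{m\in\Z}\phi(t_m)|A(t_m)|^2 .
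\]

\begin{lem}\label{lem:sample}
Suppose that $a_j=0$ for $j\le M$. If $\phi\geq0$ is continuous and integrable and $\check\phi$ is supported in $[-r,r]$, then $\langle K_n(\phi)a,a\rangle=S(\phi)$. Further, for each $\delta\in(0,1/4)$ there is $r=r(\delta,\varphi)$ such that
\[
 \langle K_n(\phi)a,a\rangle=(1+O(\delta))\,S(\phi)
\]
for $\phi=\varphi$ and, if $n$ is large, also for $\phi=\psi(\cdot/n)$. The implied constant is absolute.
\end{lem}

\begin{proof}
In the first case, the Poisson formula gives
\[
 \frac1P\sum_m\phi(t_m)e^{\ii t_mu}=\sum_l\check\phi(u+lP)=\check\phi(u),\qquad|u|\le P-r .
\]
For the second claim, take a Schwartz function $\eta\geq0$ with $\int\eta=1$ and $\check\eta$ supported in $[-1,1]$. The first claim applies to $\tilde\phi:=\phi*r\eta(r\,\cdot)$. The ratio $\varphi(t-u)/\varphi(t)$ is at most $C(1+|u|)^s$, and it tends to $1$ as $u\to0$, uniformly in $t$. Hence $|\tilde\varphi/\varphi-1|\le\delta$ for large $r$. The same argument applies to $\psi(\cdot/n)$ with $r$ fixed and $n$ large.
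\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We write $\lambda_k(\cdot)$ for the $k$th largest eigenvalue and $\lambda_k:=\lambda_k(K_n(\varphi))$. It suffices to consider sequences with $k\to\infty$ and $k/n\to u\in[0,1]$. Fix a small $\delta>0$ and take $r$ from Lemma~\ref{lem:sample}.

1) The case $u>0$. We have to show that $n^s\lambda_k\to\tau(u)^{-s}$. As $\eps\to0$, the function $p$ tends a.e.\ to $x^{-s}\sigma_s(\vartheta)$, whose decreasing rearrangement is the continuous function $\tau^{-s}$. Therefore \eqref{eq:compare} and Proposition~\ref{prop:T} give $\liminf n^s\lambda_k\geq\tau(u)^{-s}$. Here we use part (ii) if $u<1$, and part (iii) if $u=1$.

For the upper bound, take $M=\delta n$. Impose the conditions $a_j=0$ for $j\le M$ and $A(t_m)=0$ for $|t_m|\le\eps n$. Since $P$ depends only on $\delta$, there are at most $2\delta n$ conditions when $\eps$ is small and $n$ is large. On the resulting subspace, \eqref{eq:compare} and two applications of Lemma~\ref{lem:sample} give $n^sK_n(\varphi)\le(1+O(\delta))T_n$. By the min-max principle,
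\[
 n^s\lambda_k\le(1+O(\delta))\,\lambda_{k-\lfloor2\delta n\rfloor}(T_n).
\]
We let $n\to\infty$, then $\eps\to0$, and then $\delta\to0$.

2) The case $u=0$. Since $\sigma_s(\vartheta)^{1/s}\sim1/\vartheta$ as $\vartheta\to0+$, we have
\[
 n\,\tau(k/n)\sim T:=\frac{\pi k}{\log(n/k)} .
\]
As $\varphi(xt)/\varphi(t)\to1$ for $x\to1$, uniformly in $t$, it suffices to prove $\lambda_k\sim\varphi(T)$. Take $M=\delta k$, so that $P\sim\log(n/k)$. From now on we consider only vectors with $a_j=0$ for $j\le M$.

Define
\[
 \chi(t):=\int_1^\infty\left(\frac{\sin(t/2y)}{t/2y}\right)^2\frac{s\,\dd y}{y^{s+1}},\qquad\check\chi(x)=\int_1^\infty(1-y|x|)_+\frac{s\,\dd y}{y^s}.
\]
Then $\chi(0)=1$ and $\chi(t)\geq C^{-1}(1+|t|)^{-s}$. The function $\check\chi$ is non-negative, bounded, unimodal, and supported in $[-1,1]$. Choose $U$ with $U/(1+T)\to\infty$ and $U/k\to0$. Lemma~\ref{lem:sample} and the Schur test with weights $j^{-1/2}$ yield
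\begin{equation}\label{eq:schur}
 S(\chi(\cdot/U))\le\|a\|^2\max_i\sum_{j>M}\frac Uj\,\check\chi\Big(U\log\frac ij\Big)\le\Big(1+O\Big(\frac UM\Big)\Big)\|a\|^2,
\end{equation}
because the sum is dominated by a Riemann sum for $\int\check\chi=1$ with mesh $O(U/M)$.

Put $T_\pm:=(1\pm2\delta)T$. The conditions $a_j=0$ for $j\le M$ and $A(t_m)=0$ for $|t_m|\le T_-$ number fewer than $k$. For $|t|>T_-$, we have
\[
 \frac{\varphi(t)}{\varphi(T_-)}\le\min\left(1,C\Big(\frac{1+T}{|t|}\Big)^s\right)\le(1+o(1))\,\chi(t/U).
\]
By Lemma~\ref{lem:sample} and~\eqref{eq:schur}, it follows that $\lambda_k\le(1+O(\delta))\varphi(T_-)$.

For the lower bound, we compare trace and norm, in the manner of Landau~\cite{lan}. The interval $I=[-T_+,T_+]$ contains $N\sim(1+2\delta)k$ of the points $t_m$. The form $S(1_I)$ has rank at most $N$ and trace $NP^{-1}\sum_{M<j\le n}1/j\sim N$. By~\eqref{eq:schur}, its norm is at most $1+o(1)$. Hence its $k$th largest eigenvalue tends to $1$. Since $S(\varphi)\geq\varphi(T_+)S(1_I)$, we get $\lambda_k\geq(1-O(\delta))\varphi(T_+)$. It remains to let $\delta\to0$.
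\end{proof}

\section{Small eigenvalues: power decay}\label{sec:airy}

Let $\mathcal A:=-\kappa\,\dd^2/\dd u^2+sc_su$ act in $L^2(0,\infty)$ with the Dirichlet condition at $0$. Its eigenvalues are $\Lambda_j=\mathfrak a_j\kappa^{1/3}(sc_s)^{2/3}$, and $C_c^\infty(0,\infty)$ is a form core. With $h:=n^{-1/3}$, Theorem~\ref{thm:airy} says that
\[
 n^s\mu_{j,n}=c_s+h^2\Lambda_j+o(h^2).
\]

\begin{proof}[Proof of Theorem~\ref{thm:airy}]
Fix $\eps$ as in Proposition~\ref{prop:T}(iii).

1) The upper bound. For a real $f\in C_c^\infty(0,\infty)$, put $a_{n-y}:=(-1)^yh^{1/2}f(hy)$. Then
\[
 A(t)=n^{-1/2-\ii t}h^{1/2}\sum_ye^{\ii(\pi+t/n)y}\left[f(hy)\,(1-y/n)^{-1/2-\ii t}e^{-\ii ty/n}\right].
\]
Let $|t|\le n$. The $l$th derivative in $y$ of the bracket is $O(h^l)$, and $\pi+t/n$ stays away from $2\pi\Z$. Repeated summation by parts gives $A(t)=O(n^{-N})$ for every $N$, uniformly for $|t|\le n$. Hence, by~\eqref{eq:compare} and Proposition~\ref{prop:T}(i),
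\[
 n^s\langle K_n(\varphi)a,a\rangle\le(1+o(h^2))\,\langle\Op(p)a,a\rangle+o(h^2).
\]
Next,
\[
 \langle\Op(p)a,a\rangle=\sum_{d\in\Z}(-1)^d\sum_{y\in\Z+d/2}p_d(1-h^3y)\,h\,f\Big(hy+\frac{hd}2\Big)f\Big(hy-\frac{hd}2\Big).
\]
We expand $p_d$ at $1$ and replace the inner sums by integrals. The latter costs $O(h^N)$ for every $N$, since the integrands are smooth and compactly supported. This gives
\[
 \langle\Op(p)a,a\rangle=p(1,\pi)\|f\|^2+h^2\left(\frac{\partial_\vartheta^2p(1,\pi)}2\|f'\|^2-\partial_xp(1,\pi)\int uf^2\,\dd u\right)+o(h^2).
\]
Near $(1,\pi)$ we have $p=x^{-s}\sigma_s(\vartheta)$, so the right-hand side is $c_s\|f\|^2+h^2\langle\mathcal Af,f\rangle+o(h^2)$. Also $\|a\|^2=\|f\|^2+o(h^2)$. We let $f$ range over a $j$-dimensional space and apply the min-max principle.

2) The lower bound. By~\eqref{eq:compare}, it suffices to treat $T_n$ in place of $n^sK_n(\varphi)$. To $a\in\C^n$ we associate the piecewise linear function $f_a$ with $f_a(h(y+1))=(-1)^yh^{-1/2}a_{n-y}$ for $-1\le y\le n$, extended by zero. Suppose that $\|a\|=1$ and $\langle T_na,a\rangle\le c_s+h^2\Lambda$ along a sequence of $n$. Proposition~\ref{prop:T}(iii) gives
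\[
 \kappa\|f_a'\|^2+sc_s\sum_yhy\,|a_{n-y}|^2\le\Lambda+o(1).
\]
Thus the functions $f_a$ are bounded in $H_0^1(0,\infty)$ and have uniformly small tails. A subsequence converges in $L^2(0,\infty)$, and by lower semicontinuity the form of $\mathcal A$ at the limit is at most $\Lambda$. Inner products of such vectors converge to those of the limits.

We apply this to the first $j$ orthonormal eigenvectors of $T_n$ and their linear combinations. If the $j$th smallest eigenvalue of $T_n$ is at most $c_s+h^2\Lambda$ for infinitely many $n$, it follows that $\Lambda_j\le\Lambda$.
\end{proof}

\section{Small eigenvalues: exponential decay}\label{sec:exp}

Let $\varphi$ be as in Theorem~\ref{thm:exp}. In Lemma~\ref{lem:rep}, the ratio $\varphi/\varphi_0$ acts as a function of the differential operator $\cD$. The key point is that conjugation by the rapidly oscillating factor $B$ turns it, asymptotically, into a multiplication operator. Indeed, differentiation gives
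\begin{equation}\label{eq:conj}
 \cD(BF)=B(\cD+nv_n)F,\qquad v_n(\omega):=\frac1n\sum_{j=1}^n\frac{2\theta\omega z_j}{\omega^2+z_j^2}.
\end{equation}
We have $v_n\to v$ pointwise. Each summand equals $\pm\theta/\cosh\log(|\omega|/z_j)$. Hence, with $[\omega]:=\min(|\omega|,|\omega|^{-1})$,
\begin{equation}\label{eq:vn}
 C^{-1}[\omega]\le|v_n|\le\theta,\qquad|(\omega\partial_\omega)^lv_n|\le C_l|v_n|,\quad l\in\N .
\end{equation}

Define
\begin{gather*}
 V_n(t):=\frac{2\beta\varphi(t)}{W(n)\varphi_0(t)}=\frac{W(t)}{W(n)}\left(1+e^{-2\beta|t|}\right),\\
 \cQ_n^\pm(F):=\big\|V_n^{\pm1/2}(\cD)BF\big\|^2 .
\end{gather*}
By Lemma~\ref{lem:rep} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:dual}
 \langle K_n(\varphi)a,a\rangle=\frac{W(n)}{2\beta}\,\cQ_n^+(g),\qquad|\langle F,H\rangle|^2\le\cQ_n^+(F)\,\cQ_n^-(H).
\end{equation}
Fix an integer $r>|\gamma|$. By the uniform convergence theorem and Potter's bounds~\cite[Thms.~1.5.2 and 1.5.6]{bgt}, $V_n(nt)\to|t|^\gamma$ locally uniformly in $t\neq0$, and
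\begin{equation}\label{eq:potter}
 V_n(nt)^{\pm1}\le C\left[(n^{-1}+|t|)^r+(n^{-1}+|t|)^{-r}\right],\qquad t\in\R.
\end{equation}

\begin{lem}\label{lem:semi}
Suppose that $F_n\to F$ pointwise on $\ii\R$ and that $|(\omega\partial_\omega)^lF_n|\le M_l[\omega]^{r+1}$ for all $l\geq0$. Then $\cQ_n^\pm(F_n)$ is bounded in terms of the constants $M_l$, and
\[
 \lim_{n\to\infty}\cQ_n^\pm(F_n)=\big\||v|^{\pm\gamma/2}F\big\|^2 .
\]
\end{lem}

\begin{proof}
Let $m_n$ be the spectral measure of $\cD/n$ at $BF_n$, so that $\cQ_n^\pm(F_n)=\int V_n(nt)^{\pm1}\dd m_n(t)$. By~\eqref{eq:conj} and~\eqref{eq:vn},
\[
 \int t^l\,\dd m_n=\langle(v_n+\cD/n)^lF_n,F_n\rangle\to\langle v^lF,F\rangle,\qquad l\geq0 .
\]
Since $v$ is bounded, $m_n$ converges weakly to the image of $|F|^2\dd\omega/2\pi$ under $v$. This limit has no atom at $0$.

To control small $t$, we rewrite~\eqref{eq:conj} as
\[
 BF_n=n^{-1}\big[\cD(BF_n/v_n)-B\,\cD(F_n/v_n)\big].
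\]
Iterating $r$ times gives $BF_n=n^{-r}\sum_{l=0}^r\cD^l(BF_{n,l})$, where $|F_{n,l}|\le C[\omega]$ by~\eqref{eq:vn}. Therefore
\[
 \int(n^{-2}+t^2)^{-r}\,\dd m_n=n^{2r}\big\|(1+\cD^2)^{-r/2}BF_n\big\|^2\le C .
\]
Together with~\eqref{eq:potter} and the bound on the moment of order $2r$, this shows that $V_n(nt)^{\pm1}$ is bounded in $L^2(m_n)$. Both claims follow, the second by uniform integrability.
\end{proof}

Let $D$ be an outer function in the right half-plane with $|D|^2=|v|^\gamma$ on $\ii\R$. By the Poisson formula, $|D(z)|^2=\varkappa(z)^\gamma$ for $z>0$. The next proposition shows that $D$ plays the role of the Szeg\H{o} function. For the facts on outer functions used in the proof, see~\cite[Chap.~II]{gar}.

\begin{prop}\label{prop:szego}
\emph{(i)} Let $g_n\in\cR_n$ and $\cQ_n^+(g_n)\le1$. Then $\max_k|g_n(z_k)|\le Cn^C$, and the functions $g_n$ are locally uniformly bounded in the open right half-plane. Every subsequential limit $g$ satisfies $gD\in H^2$ and $\|gD\|\le1$.

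\emph{(ii)} Let $e_0,\dots,e_m$ be orthonormal in $H^2$. Then there are $g_{l,n}\in\cR_n$ that converge locally uniformly to $e_l/D$ and whose Gram matrix with respect to $\cQ_n^+$ tends to the identity.
\end{prop}

\begin{proof}
Put $E(z):=z^{r+1}(1+z)^{-2r-2}$. By~\eqref{eq:vn}, both $ED$ and $E/D$ are bounded outer functions.

(i) By~\eqref{eq:potter}, we have $V_n(t)^{-1}\le Cn^r(1+t^2)^r$. Hence \eqref{eq:conj}--\eqref{eq:dual} give
\[
 |g_n(z_k)|^2\le\cQ_n^-\big(1/(z+z_k)\big)\le Cn^{3r}/z_k\le Cn^{3r+\theta}.
\]
For any rational $H\in L^2$, \eqref{eq:dual} and Lemma~\ref{lem:semi} yield
\[
 |\langle g_nE,H\rangle|^2\le\cQ_n^-(\bar EH)\to\|HE/D\|^2 .
\]
The choice $H=1/(z+\bar w)$, with the uniform bound in Lemma~\ref{lem:semi}, proves local boundedness.

Now let $g_n\to g$ along a subsequence. For rational $H$, the number $\langle g_nE,H\rangle$ is a fixed linear combination of values of $g_nE$ and its derivatives at points of the open half-plane. It therefore converges, and its limit is at most $\|HE/D\|$ in modulus. By the Riesz theorem, the limit equals $\langle f,H\rangle$ for a function $f$ with $\|fD/E\|\le1$. In particular, $f\in L^2$.

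Taking $H\perp H^2$ shows that $f\in H^2$, and taking reproducing kernels shows that $f=gE$. Thus $gD$ is the quotient of $f\in H^2$ by the outer function $E/D$, and its boundary values have norm at most $1$. By Smirnov's theorem, $gD\in H^2$.

(ii) Consider the finite sums $g=E\sum_ld_l/(z+x_l)$ with $0<x_l<1$. By Beurling's theorem, the corresponding functions $gD$ are dense in $H^2$. Each such $g$ is rational, has its poles in $[-1,0)$, and vanishes to order at least $r+1$ at $0$ and at $\infty$.

We keep the numerator of $g$ and move the zeros of its denominator by $O(1/n)$ to distinct points $-z_k$. This gives $g_n\in\cR_n$ with $g_n\to g$. Lemma~\ref{lem:semi} applies to these sequences and their linear combinations, so their Gram matrices converge to those of the functions $gD$. A diagonal argument completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Put $m:=j-1$ and $\|g\|_n^2:=Z_n^{-1}\sum_kw_k|g(z_k)|^2$. Let $\lambda_n$ be the $j$th largest eigenvalue of the form $\|\cdot\|_n^2$ relative to $\cQ_n^+$ on $\cR_n$. By Lemma~\ref{lem:rep} and~\eqref{eq:dual}, we have $\mu_{j,n}=W(n)/(2\beta Z_n\lambda_n)$. In view of Lemma~\ref{lem:w}, we have to prove
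\begin{equation}\label{eq:goal}
 \lim_{n\to\infty}(bn)^m\lambda_n=\frac{m!}{2z_*|D(z_*)|^2}.
\end{equation}

Let $\cQ_n^+(g_n)=1$ and expand $g_n(z)=\sum_lu_{l,n}\big((z-z_*)/2z_*\big)^l$. By Proposition~\ref{prop:szego}(i), each sequence $(u_{l,n})_n$ is bounded. Together with Lemma~\ref{lem:w}, the same proposition gives
\[
 (bn)^{m/2}g_n(z_k)=\sum_{l=0}^m(bn)^{(m-l)/2}u_{l,n}\,\xi_k^l+R_n(z_k),\qquad\|R_n\|_n\to0 .
\]
Indeed, $R_n(z_k)=O(n^{-1/2}|\xi_k|^{m+1})$ near $z_*$, while elsewhere $R_n$ is polynomially bounded and the weights are exponentially small. This expansion has two consequences.
\begin{itemize}
\item[(a)] The distance $\Delta_n$ in $\|\cdot\|_n$ from $g_n$ to the polynomials of degree less than $m$ satisfies $(bn)^m\Delta_n^2=m!\,|u_{m,n}|^2+o(1)$. Here $m!$ is the squared norm of the monic Hermite polynomial of degree $m$.
\item[(b)] If $n^m\|g_n\|_n^2$ is bounded, then $u_{l,n}\to0$ for all $l<m$.
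\end{itemize}
We use the orthonormal basis $e_l=\sqrt{2z_*}\,(z-z_*)^l(z+z_*)^{-l-1}$ of $H^2$. In the situation of (b), every subsequential limit $g$ has the form $gD=\sum_{l\geq m}d_le_l$, and along the subsequence
\begin{equation}\label{eq:um}
 |u_{m,n}|^2\to\frac{|d_m|^2}{2z_*|D(z_*)|^2}.
\end{equation}

For the upper bound in~\eqref{eq:goal}, let $g_n$ maximize $\|g\|_n$ among the $\cQ_n^+$-unit vectors that are $\|\cdot\|_n$-orthogonal to the polynomials of degree less than $m$. Then $\lambda_n\le\|g_n\|_n^2=\Delta_n^2$. By (a), we are in the situation of (b). Since $|d_m|\le1$ by Proposition~\ref{prop:szego}(i), the bound follows from (a) and~\eqref{eq:um}.

For the lower bound, take $g_{0,n},\dots,g_{m,n}$ from Proposition~\ref{prop:szego}(ii). Let $g_n$ minimize $\|g\|_n$ among the $\cQ_n^+$-unit vectors of their span. Then $\lambda_n\geq\|g_n\|_n^2\geq\Delta_n^2$, and (b) applies by the upper bound just proved. Now $gD$ is a unit vector in the span of $e_0,\dots,e_m$, so $|d_m|=1$. This proves~\eqref{eq:goal}.

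Finally,
\[
 \frac{\det K_{n-1}(\varphi)}{\det K_n(\varphi)}=\max_{a\ne0}\frac{|a_n|^2}{\langle K_n(\varphi)a,a\rangle}=\frac{2\beta w_n}{W(n)}\,\max_{0\ne g\in\cR_n}\frac{|g(1)|^2}{\cQ_n^+(g)} .
\]
By Proposition~\ref{prop:szego}, the last maximum tends to $1/(2|D(1)|^2)$. Lemma~\ref{lem:w} now gives the formula for the determinants.
\end{proof}

\section{Small eigenvalues: the transition}\label{sec:trans}

Let $\varphi\sim\Phi(t):=c\,t^\gamma\exp(-\beta_0t^\alpha)$ be as in Theorem~\ref{thm:trans}. We enclose $\Phi$ between the exponential and the power that are tangent to it at $t=\pi n$. The first leads to the Cauchy model, now with $\beta$ depending on $n$. The second leads to cardinal splines. Put
\[
 q:=\alpha\beta_0(\pi n)^\alpha-\gamma,\qquad\beta:=\frac q{\pi n},\qquad\theta:=\frac\pi\beta,\qquad h:=\frac q\theta=\frac{q^2}{\pi^2n}.
\]
Then $\Phi'(\pi n)/\Phi(\pi n)=-\beta$, $\theta\asymp n^{1-\alpha}$, and $h\asymp n^{2\alpha-1}$. Theorem~\ref{thm:trans} follows from the single formula
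\begin{equation}\label{eq:trans}
 \mu_{1,n}=2\varphi(\pi n)\exp\big(h\log\theta+O(h)+o(1)\big).
\end{equation}

\begin{proof}[Proof of the lower bound in~\eqref{eq:trans}]
The function $\log\Phi$ is convex for large $t$, and $\Phi(\pi n)e^q\to0$. Hence, uniformly on $\R$,
\[
 \varphi(t)\geq(1-o(1))\,\varphi(\pi n)\,e^{q-\beta|t|}\geq(1-o(1))\,\frac{\varphi(\pi n)e^q}{2\beta}\,\varphi_0(t).
\]
By Lemma~\ref{lem:rep}, it is enough to show that all unit vectors $g\in H^2$ satisfy
\begin{equation}\label{eq:carleson}
 \sum_{j=1}^nw_j|g(z_j)|^2\le\frac1{4\beta}\exp\big(q-h\log\theta+O(h)+o(1)\big).
\end{equation}

For $\theta>1$, the function $\ell$ is convex on $(0,1)$ and on $(1,\infty)$, and $\int_0^\infty\ell=\pi\tan(\beta/2)$. By convexity, $\ell(k/j)\le\int_{k-1/2}^{k+1/2}\ell(y/j)\,\dd y$ for $k\ne j$. Thus
\[
 2\log\Pi_j\le2\pi j\tan(\beta/2)=qj/n+O(h/\theta).
\]
Since $|g(z_j)|^2\le1/(2z_j)$, the indices $j<n/2$ contribute at most $2n^2e^{0.6q}$ to~\eqref{eq:carleson}. This is negligible.

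For $j\geq n/2$, we treat the terms with $|k-j|\le N$ separately, where $N$ is fixed. Since $\theta/j\to0$, we have $\ell(1+y/j)=\log(2j/(\theta|y|))+o(1)$ for bounded $y$. By Stirling's formula,
\[
 \sum_{0<|d|\le N}\ell(1+d/j)-\int_{|y|\le N+1/2}\ell(1+y/j)\,\dd y=-\log(4\beta j)+O(1/N)+o(1).
\]
The terms with $k>n$ are absent from $\log\Pi_j$, and
\[
 \sum_{k>n}\ell(k/j)\geq2z_j\sum_{k>n}(n/k)^\theta\geq nz_j/\theta.
\]
As $N$ is arbitrary, we obtain
\[
 w_j\le\frac{z_j}{4\beta^2j}\exp\left(qz_j^{1/\theta}-\frac{2nz_j}\theta+O(h)+o(1)\right).
\]
Write $z_j=u/\theta$, where $u\le\theta$. Then
\[
 qz_j^{1/\theta}-\frac{2nz_j}\theta\le q\,\theta^{-1/\theta}+2h\log_+u-\frac{2hu}{\pi^2}\le q-h\log\theta+O(h).
\]
Finally, $\sum_{j\geq n/2}z_j|g(z_j)|^2/j$ is at most the norm of the Gram matrix of the corresponding reproducing kernels. This matrix is the section of $K_n(\varphi_0)$ to the indices $j\geq n/2$. By the Schur test, as in~\eqref{eq:schur}, its norm is at most $\int\check\varphi_0+O(1/n)=\beta(1+o(1))$. This proves~\eqref{eq:carleson}.
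\end{proof}

\begin{proof}[Proof of the upper bound in~\eqref{eq:trans}]
Let $r:=\lceil q/2\rceil$ and
\[
 \phi_r(t):=\prod_{l=0}^{r-1}\big((l+1/2)^2+t^2\big)^{-1}\geq(t^2+r^2)^{-r}.
\]
We claim that
\begin{equation}\label{eq:power}
 \varphi(t)\le e^{O(h)+o(1)}\,\varphi(\pi n)\,(\pi n)^{2r}\phi_r(t),\qquad t\in\R .
\end{equation}
For $|t|\le\delta n$ with a small fixed $\delta$, this holds because $\varphi$ is bounded and $\varphi(\pi n)\geq e^{-Cr}$. For $|t|\geq\delta n$, we have $(1+r^2/t^2)^r=e^{O(h)}$. Moreover, $\Phi(t)t^{2r}$ attains its maximum at a point $\pi n(1+O(1/q))$, and this maximum exceeds the value at $\pi n$ by a factor $1+O(1/q)$. This proves~\eqref{eq:power}.

By Plancherel's theorem for the Mellin transform,
\begin{equation}\label{eq:spline}
 \langle K_n(\phi_r)a,a\rangle=\int_0^\infty\bigg|\sum_{j=1}^n\frac{a_j}{j^r}\,\frac{(j-x)_+^{r-1}}{(r-1)!}\bigg|^2\dd x .
\end{equation}
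The zeros of the Euler--Frobenius polynomials are real and negative~\cite{schoe}. That is, $|1-e^{\ii\vartheta}|^{2r}\sigma_{2r}(\vartheta)$ is a constant multiple of $\prod_{l=1}^{r-1}|1+x_le^{\ii\vartheta}|^2$ with $0<x_l<1$. Hence there is a random variable $Y$ with values in $\{0,1,\dots\}$ such that
\begin{equation}\label{eq:Y}
 \E\,\zeta^Y=\Big(\frac{1+\zeta}2\Big)^r\,\prod_{l=1}^{r-1}\frac{1-x_l}{1-x_l\zeta},\qquad\big|\E\,e^{\ii\eta Y}\big|^2=\frac{c_{2r}}{\sigma_{2r}(\pi+\eta)} .
\end{equation}

For $N\in\N$, put $P_y:=\PP(y-N<Y\le y)$. Our test vector is $a_{n-y}:=(-1)^y(n-y)^rP_y$ for $0\le y<n$. For $x>0$, the sum in~\eqref{eq:spline} equals
\[
 f(x):=\sum_{y\geq0}(-1)^yP_y\,\frac{(n-y-x)_+^{r-1}}{(r-1)!}.
\]
We have $\sum_yP_y\zeta^y=(1+\zeta+\dots+\zeta^{N-1})\,\E\,\zeta^Y$. Because of the factor $(1+\zeta)^r$, the function $f$ is a series of B-splines with exponentially decaying coefficients. Plancherel's theorem and~\eqref{eq:Y} give
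\[
 \int_\R|f|^2\,\dd x=\frac1{2\pi}\int_{-\pi}^\pi\Big|\sum_yP_ye^{\ii\eta y}\Big|^2\sigma_{2r}(\pi+\eta)\,\dd\eta=c_{2r}N .
\]
Since $c_{2r}\sim2\pi^{-2r}$, we conclude from~\eqref{eq:power} that
\begin{equation}\label{eq:Sigma}
 \mu_{1,n}\le\frac{2\varphi(\pi n)\,e^{O(h)+o(1)}}{\Sigma},\qquad\Sigma:=\frac1N\sum_{0\le y<n}\Big(1-\frac yn\Big)^{2r}P_y^2 .
\end{equation}

It remains to locate $Y$. A termwise comparison gives
\[
 \tfrac13\,(1-|\eta|/\pi)^{-2r}\le\sigma_{2r}(\pi+\eta)/c_{2r}\le(1-|\eta|/\pi)^{-2r},\qquad|\eta|<\pi .
\]
The function $\E\,\zeta^Y$ is outer in the unit disk. For small $x>0$, the Poisson kernel at $e^{-x}$ equals $x/(\pi(x^2+\eta^2))+O(x)$. Therefore
\begin{equation}\label{eq:laplace}
 -\log\E\,e^{-xY}=\frac{2r}{\pi^2}\,x\log\frac1x+O(rx)-\epsilon(x),\qquad0\le\epsilon(x)\le\tfrac12\log3 .
\end{equation}

Let $\alpha<1/2$ and take $N=\lfloor\sqrt n\rfloor$. By~\eqref{eq:laplace} with $x=1/N$, we have $Y/N\to0$ in probability. Since also $rN/n\to0$, the terms with $y<N$ give $\Sigma\geq1-o(1)$.

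Let $\alpha\geq1/2$, so that $h$ is bounded below. Put $y_0:=\pi^{-2}q\log\theta$ and $X:=(Y-y_0)/\theta$. By~\eqref{eq:laplace} with $x=1/\theta$ and $x=2/\theta$, we have $\E\,e^{-X}\geq e^{-Ch}$ and $\E\,e^{-2X}\le e^{Ch}$. The event $|X|>Mh$ contributes at most $e^{-Mh}(1+e^{Ch})$ to $\E\,e^{-X}$. Hence, for a large constant $M$,
\[
 \PP(|Y-y_0|\le Mq)=\PP(|X|\le Mh)\geq e^{-O(h)} .
\]
Take $N=\lceil3Mq\rceil$. Then $P_y\geq e^{-O(h)}$ for $y_0+Mq\le y<y_0+2Mq$. For these $y$, we have $(1-y/n)^{2r}=\exp(-h\log\theta+O(h))$. Thus $\Sigma\geq\exp(-h\log\theta-O(h))$.

In both cases, \eqref{eq:Sigma} gives the upper bound. This completes the proof of Theorem~\ref{thm:trans}.
\end{proof}

\section*{Appendix: Proof of Lemma~\ref{lem:w}}

Since $G(x)=x\int_0^{1/x}\ell$ and $\ell(1/x)=\ell(x)$, we have, with $z=x^\theta\in(0,1)$,
\[
 xG'(x)=G(x)-\ell(x),\qquad G''(x)=-\frac{\ell'(x)}x=-\frac{2\theta z}{x^2(1-z^2)}<0 .
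\]
Moreover, $G>0$, $G(0+)=0$, and $G'(1-)=-\infty$. Hence $G$ has a unique maximum point $x_*\in(0,1)$. There $\ell(x_*)=G(x_*)=\log\rho$, which means $x_*^\theta=z_*$.

The function $\ell$ increases on $(0,1)$ and decreases on $(1,\infty)$. Comparing sums with integrals, we get $\log\Pi_j\le nG(j/n)$. Thus
\begin{equation}\label{eq:crude}
 w_j\le4n\,e^{2nG(j/n)},\qquad1\le j\le n .
\end{equation}

Next, $\ell_1(u):=\ell(u)+\log|1-u|$ is absolutely continuous on bounded subintervals of $[0,\infty)$, with $\ell_1(0)=0$ and $\ell_1(1)=\log(2/\theta)$. Euler's summation formula gives
\[
 \sum_{k=1}^n\ell_1(k/j)=j\int_0^{n/j}\ell_1(u)\,\dd u+\frac{\ell_1(n/j)}2+\int_0^{n/j}\Big(\{ju\}-\frac12\Big)\ell_1'(u)\,\dd u .
\]
By the Riemann--Lebesgue lemma, the last integral tends to zero, uniformly for bounded $n/j$. We combine this with
\[
 \prod_{k\le n,\;k\neq j}|1-k/j|^{-1}=\frac{j^n}{j!\,(n-j)!}
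\]
and with Stirling's formula. The result is
\[
 \Pi_j\sim\frac{e^{nG(j/n)}}{4\beta j}\sqrt{\frac{1+z_j}{1-z_j}}\quad\mbox{ and }\quad\Pi_n\sim\frac{e^{nG(1)}}{\sqrt{4\beta n}},
\]
where the first relation is uniform for $j/n$ in compact subsets of $(0,1)$. The second relation gives the formula for $w_n$. The first gives
\[
 w_j\sim\frac{z_j}{4\beta^2j}\,\frac{1+z_j}{1-z_j}\,e^{2nG(j/n)} .
\]

We now apply Laplace's method. By~\eqref{eq:crude}, the indices with $j/n$ outside a neighborhood of $x_*$ carry an exponentially small share of $Z_n$. The variable $j/n$ is asymptotically Gaussian, with convergence of all normalized moments. Its center is $x_*$ and its variance is
\[
 \frac1{2n|G''(x_*)|}=\frac{4x_*^2}{\theta^2bn}.
\]
Since $\dd z/\dd x=\theta z_*/x_*$ at $x_*$, the variance of $z_j$ is asymptotic to $4z_*^2/(bn)$. This is the claim about $\xi_j$. Finally,
\[
 Z_n\sim\frac{z_*\,\rho^{2n+1}}{4\beta^2x_*}\cdot\sqrt{2\pi}\,\frac{2x_*}{\theta\sqrt{bn}}=\frac{z_*\,\rho^{2n+1}}{\beta\sqrt{2\pi bn}},
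\]
which completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{bax} B.~J.~C. Baxter, \emph{The interpolation theory of radial basis functions}, arXiv:1006.2443.

\bibitem{bgt} N.~H. Bingham, C.~M. Goldie, and J.~L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{bpp} O.~F. Brevig, K.-M. Perfekt, and A.~Pushnitski, The spectrum of some Hardy kernel matrices, \emph{Ann. Inst. Fourier} 74 (2024).

\bibitem{dbw} N.~G. de Bruijn and H.~S. Wilf, On Hilbert's inequality in $n$ dimensions, \emph{Bull. Amer. Math. Soc.} 68 (1962).

\bibitem{gar} J.~B. Garnett, \emph{Bounded Analytic Functions}, Academic Press, 1981.

\bibitem{hlp} G.~H. Hardy, J.~E. Littlewood, and G.~P\'olya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{kms} M.~Kac, W.~L. Murdock, and G.~Szeg\H{o}, On the eigenvalues of certain Hermitian forms, \emph{J. Rational Mech. Anal.} 2 (1953).

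\bibitem{kal} G.~A. Kalyabin, Asymptotics of the smallest eigenvalues of Hilbert-type matrices, \emph{Funct. Anal. Appl.} 35 (2001).

\bibitem{lan} H.~J. Landau, Necessary density conditions for sampling and interpolation of certain entire functions, \emph{Acta Math.} 117 (1967).

\bibitem{ln} P.~D. Lax and L.~Nirenberg, On stability for difference schemes; a sharp form of G\aa rding's inequality, \emph{Comm. Pure Appl. Math.} 19 (1966).

\bibitem{lub1} D.~S. Lubinsky, Orthogonal Dirichlet polynomials with arctangent density, \emph{J. Approx. Theory} 177 (2014).

\bibitem{lub2} D.~S. Lubinsky, A note on orthogonal Dirichlet polynomials with rational weight, \emph{Dolomites Res. Notes Approx.} 12 (2019), 10--15.

\bibitem{mnt} A.~M\'at\'e, P.~Nevai, and V.~Totik, Asymptotics for the zeros of orthogonal polynomials associated with infinite intervals, \emph{J. London Math. Soc.} 33 (1986).

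\bibitem{nw} F.~J. Narcowich and J.~D. Ward, Norms of inverses and condition numbers for matrices associated with scattered data, \emph{J. Approx. Theory} 64 (1991).

\bibitem{pus} A.~Pushnitski, The spectral density of Hardy kernel matrices, arXiv:2103.12642.

\bibitem{sch} R.~Schaback, Error estimates and condition numbers for radial basis function interpolation, \emph{Adv. Comput. Math.} 3 (1995).

\bibitem{schoe} I.~J. Schoenberg, \emph{Cardinal Spline Interpolation}, SIAM, 1973.

\bibitem{sta} F.~\v Stampach, Asymptotic spectral properties of the Hilbert $L$-matrix, arXiv:2202.04116.

\bibitem{sze} G.~Szeg\H{o}, On some Hermitian forms associated with two given curves of the complex plane, \emph{Trans. Amer. Math. Soc.} 40 (1936).

\bibitem{wid} H.~Widom, Hankel matrices, \emph{Trans. Amer. Math. Soc.} 121 (1966).

\bibitem{ww} H.~Widom and H.~S. Wilf, Small eigenvalues of large Hankel matrices, \emph{Proc. Amer. Math. Soc.} 17 (1966); errata, 19 (1968).

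\bibitem{wilf} H.~S. Wilf, \emph{Finite Sections of Some Classical Inequalities}, Springer, 1970.

\end{thebibliography}

\end{document}
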